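\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Witt}{Witt}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbD}{\mathbb D}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}

\title{Exponentials in the Segal--Neretin semigroup of annuli}
\author{Claude}
\date{Autonomous unpublished manuscript}

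\begin{document}
\maketitle

\begin{abstract}
The semigroup of annuli, in which the two boundary circles may touch, plays the role of a complexification of $\Diff(S^1)$. Henriques and Tener showed that each annulus is the time-ordered exponential of some path of inward pointing complex vector fields on the circle. They conjectured that, conversely, each such path has an exponential.

We prove this conjecture. We then show that the time ordering can be removed from their theorem: every annulus factors uniquely as $\Exp(ib)\cup\psi$, where $b$ is a smooth non-negative vector field and $\psi$ is a diffeomorphism, and both factors depend smoothly on the annulus. Consequently every annulus is a product of three exponentials of time-independent vector fields. Two do not suffice.

Finally, we extend the exponential to paths that are Zygmund class in space and only measurable in time, and show that it maps them onto the semigroup of quasisymmetric annuli. It does not extend to log-Lipschitz paths.
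\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Witt$ be the Lie algebra of smooth complex vector fields $f(\theta)\partial_\theta$ on the circle. It is not the Lie algebra of a Lie group. Segal \cite{Seg} and Neretin \cite{Ner} found that the cone
\[
\Witt^{in}=\{f(\theta)\partial_\theta\in\Witt \mid \im f\ge 0\}
\]
does have a global counterpart: the semigroup of complex annuli with parametrised boundary, multiplied by conformal welding. We work with the version $\Ann$ of Henriques and Tener \cite{HT24}, in which the two boundary circles may meet along any closed set, called the \emph{thin part}. This semigroup contains $\Diff(S^1)$, and acts projectively on the unitary positive energy representations of the Virasoro algebra \cite{HT25}.

The cone and the semigroup are related by a time-ordered exponential. Let $\cP$ be the set of smooth paths $[0,1]\to\Witt^{in}$. Equivalently, $\cP$ consists of the smooth functions $X$ on $\Sigma:=S^1\times[0,1]$ with $\im X\ge0$.

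\begin{defn}[\cite{HT24}]
A \emph{framing} of $A\in\Ann$ with path $X\in\cP$ is a smooth surjection $h:\Sigma\to A$ that embeds each circle $S^1\times\{t\}$, restricts at $t=0$ and $t=1$ to the inner and outer boundary parametrisations, and satisfies
\begin{equation}\label{eq:main}
\partial_t h+X\,\partial_\theta h=0 .
\end{equation}
If such $A$ and $h$ exist, then $X$ is called \emph{geometrically exponentiable}. The annulus is then determined by $X$, and we write
\[
A=\prod_{1\ge\tau\ge0}\Exp\big(X(\tau)d\tau\big),\qquad\text{or simply}\qquad A=\Exp(X).
\]
\end{defn}

Henriques and Tener proved that every annulus is the exponential of some path \cite[Thm.~1.2]{HT24}, and conjectured that every path has an exponential \cite[Conj.~1.4]{HT24}. The difficulty is that \eqref{eq:main} is a Beltrami equation which degenerates on the arbitrary closed set $\{\im X=0\}$. Our first result confirms the conjecture.

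\begin{thm}\label{thm:exp}
Every $X\in\cP$ is geometrically exponentiable. The map $\Exp:\cP\to\Ann$ is continuous. It takes smooth families to smooth families, and holomorphic families to holomorphic families.
\end{thm}

The path that \cite{HT24} assigns to an annulus depends on time and on many choices. Our second result replaces it by a canonical factorisation. We regard elements of $\Witt^{in}$ as constant paths.

\begin{thm}[Polar decomposition]\label{thm:polar}
The map
\[
C^\infty(S^1,\bbR_{\ge0})\times\Diff(S^1)\longrightarrow\Ann,\qquad (b,\psi)\mapsto \Exp(ib)\cup\psi
\]
is a homeomorphism. Both it and its inverse preserve smooth families indexed by manifolds with corners.
\end{thm}

Thus $\Ann$, thin annuli included, has the same structure as the finite dimensional semigroups of Olshanski \cite{Ols} and Lawson \cite{Law}. For annuli without thin part the factorisation is a restatement of the uniformisation theorem, and goes back to Segal and Neretin. The content of Theorem~\ref{thm:polar} is that $b$ stays smooth across the thin part, however complicated that set is. The analogous statement in real time is false: a smooth diffeomorphism of $[0,\infty)$ fixing only $0$ need not belong to a smooth flow \cite{Ser}.

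\begin{cor}\label{cor:three}
Every annulus equals $\Exp(X_1)\cup\Exp(X_2)\cup\Exp(X_3)$ for some $X_j\in\Witt^{in}$. There are annuli that are not products of two such exponentials.
\end{cor}

Smoothness is not needed for the exponential to exist. For $X\in L^\infty(\Sigma)$ set
\[
\|X\|_*:=\|X\|_{L^\infty}+\sup_{r>0}\ r^{-1}\big\|X(\theta+r,t)-2X(\theta,t)+X(\theta-r,t)\big\|_{L^\infty},
\]
and call $X$ a \emph{Zygmund path} if $\im X\ge0$ and $\|X\|_*<\infty$. Let $\Ann^{qs}$ be the semigroup of possibly thin annuli with quasisymmetric boundary parametrisations, studied by Radnell and Schippers \cite{RS}. Its definition, and those of weak solutions and quasisymmetric framings, are given in Section~\ref{sec:qs}.

\begin{thm}\label{thm:qs}\leavevmode
\begin{enumerate}
\item[(i)] For every Zygmund path $X$ there is exactly one pair consisting of an annulus $\Exp(X)\in\Ann^{qs}$ and a quasisymmetric framing $h$ of it with path $X$. Each curve $h(\cdot,t)$ extends to an $e^{C\|X\|_*}$-quasiconformal map of the plane, where $C$ is an absolute constant.
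\item[(ii)] Every element of $\Ann^{qs}$ is the exponential of a Zygmund path.
\item[(iii)] There is a piecewise constant path of log-Lipschitz vector fields, with $\im X\ge0$, for which all weak solutions of \eqref{eq:main} are constant.
\end{enumerate}
\end{thm}

Some cases of Theorem~\ref{thm:exp} were known. It is classical when $X$ is real and when $\im X>0$, and it is proved in \cite[\S4]{HT24} for vector fields that extend holomorphically to the disc. The operator $\partial_t+X\partial_\theta$ satisfies condition (P) of Nirenberg and Treves \cite{NT}, so \eqref{eq:main} has local solutions with non-zero differential (see \cite{BCH}). Global solutions have been constructed for classes of real analytic \cite{ABM} and hypocomplex \cite{CDM} vector fields. We borrow from the theory of condition (P) the device of estimating positive and negative frequencies in opposite directions of time. For real vector fields and completely thin annuli, the correspondence in Theorem~\ref{thm:qs} is the classical one between Zygmund flows and quasisymmetric maps, which comes from the work of Reimann \cite{Rei} and Gehring and Reich \cite{GR}. Part (iii) is built on Oikawa's example of a homeomorphism that cannot be welded \cite{Oik}.

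We do not address the other conjecture in the introduction of \cite{HT24}, on the universality of the Virasoro central extension of $\Ann$.

\section{Annuli and quasiconformal maps}\label{sec:prelim}

Let $\bbD=\bbD_+=\{|z|\le1\}$ and $\bbD_-=\{|z|\ge1\}\cup\{\infty\}$. We identify the cylinder $\bbC/2\pi\bbZ$ with $\bbC^\times$ by $x+iy\mapsto e^{i(x+iy)}$. Then $S^1=\bbR/2\pi\bbZ$ is the unit circle, and $\{y\ge0\}$ is the punctured disc. For a function $u$ on $\Sigma$ we write $u'=\partial_\theta u$, and $u_t=u(\cdot,t)$ for the \emph{slice} at time~$t$. Constants $C,c>0$ may change from line to line.

An element of $\Ann$ is represented by a set $A=D_{out}\setminus\mathring D_{in}$, where $D_{in}\subset D_{out}\subset\bbC$ are smooth closed discs with positively oriented boundary parametrisations $\varphi_{in},\varphi_{out}$. It is \emph{thick} if the two boundaries are disjoint. In a product $A_1\cup A_2$, the factor $A_1$ is on the outside. A diffeomorphism $\psi$ is identified with the annulus $(S^1,\varphi_{in}=\psi,\varphi_{out}=\id)$, so that $A\cup\psi$ is $A$ with $\varphi_{in}$ replaced by $\varphi_{in}\circ\psi$. We use the following facts from \cite{HT24}.

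\begin{enumerate}
\item Each annulus has a unique \emph{normal form}, in which $\varphi_{in}$ and $\varphi_{out}$ extend to holomorphic embeddings $f_+$ of $\bbD_+$ and $f_-$ of $\bbD_-$, smooth up to the boundary, with
\begin{equation}\label{eq:normal}
f_-(z)=z+O(z^{-1}),\qquad f_+(\mathring\bbD_+)\cap f_-(\mathring\bbD_-)=\emptyset .
\end{equation}
We give $\Ann$ the $C^\infty$ topology of these pairs. A family of annuli is smooth, or holomorphic, if $(f_+,f_-)$ is. It is equivalent to ask this, locally, of some other representatives $(\varphi_{in},\varphi_{out})$ \cite[\S2]{HT24}.
\item Welding preserves smooth families \cite[Cor.~3.9]{HT24}. The Riemann map of a smooth family of smooth pointed discs is smooth up to the boundary, jointly with the parameters (\cite[Thm.~28.1]{Bell}, \cite[Thm.~3.2]{HT24}).
\item Isomorphisms of annuli carry framings to framings with the same path, and the path determines the framed annulus up to isomorphism \cite[Thm.~4.7, Cor.~4.10]{HT24}.
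\end{enumerate}

Let $\cQ_K$ be the set of $K$-quasiconformal homeomorphisms of $\bbC$ that are holomorphic on $\{|z|>3\}$ with expansion $z+O(z^{-1})$. It is compact for locally uniform convergence, and its elements satisfy
\begin{equation}\label{eq:holder}
c_K|z-w|^K\le|H(z)-H(w)|\le C_K|z-w|^{1/K}\qquad(z,w\in\bbD).
\end{equation}
An orientation preserving homeomorphism of $S^1$ is \emph{quasisymmetric} if its lift to $\bbR$ maps adjacent intervals of equal length to intervals of uniformly comparable lengths. By the Beurling--Ahlfors theorem, this holds if and only if it extends to a quasiconformal map of $\bbC$. The extension can be chosen to fix $0$, to commute with reflection in $S^1$, and to have dilatation bounded in terms of the quasisymmetry constant. For these and other standard facts on quasiconformal maps we refer to \cite[Ch.~3 and 5]{AIM}.

\section{The exponential of a path of vector fields}

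\subsection{A boundary value problem}

Write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(S^1,d\theta/2\pi)$ and $\|\cdot\|_s$ for the Sobolev norms. Let $P_+$ and $P_-$ be the projections onto the Fourier modes $n\ge0$ and $n<0$. A framing of an annulus in normal form satisfies $P_-h_0=0$ and $P_+h_1=e^{i\theta}$. This leads to the linear problem
\begin{equation}\label{eq:bvp}
\partial_tu+Xu'=f,\qquad P_-u_0+P_+u_1=g .
\end{equation}

\begin{prop}\label{prop:bvp}
For $X\in\cP$, $f\in C^\infty(\Sigma)$ and $g\in C^\infty(S^1)$, the problem \eqref{eq:bvp} has a unique solution $u=S(X,f,g)\in C^\infty(\Sigma)$. The map $S$ is continuous for the $C^\infty$ topologies, and preserves smooth and holomorphic families.
\end{prop}

\begin{proof}
For $N\le\infty$ let $\Pi$ be the projection onto the modes $|n|\le N$. We study all the problems
\begin{equation}\label{eq:gal}
u=\Pi u,\qquad \partial_tu+\Pi(Xu')=\Pi f,\qquad P_-u_0+P_+u_1=\Pi g
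\end{equation}
together. Let $Q(v)=\langle -iv',v\rangle=\sum n|\hat v(n)|^2$, so that $\pi Q(v)$ is the signed area enclosed by the curve $v$. If $R$ is the projection onto any set of modes, $v=Rv$, and $\partial_tv+R(Xv')=F$, then
\begin{equation}\label{eq:area}
\tfrac{d}{dt}Q(v_t)=2\re\langle \partial_tv,-iv'\rangle=2\re\langle F,-iv'\rangle+2\langle(\im X)v',v'\rangle .
\end{equation}
The last term is non-negative.

\emph{Uniqueness.} Let $u$ solve \eqref{eq:gal} with $f=g=0$. The boundary conditions give $Q(u_0)\ge0\ge Q(u_1)$, while $Q(u_t)$ is non-decreasing by \eqref{eq:area}. So $Q(u_t)$ vanishes identically. It follows that $u_1=0$, and that $(\im X)u'=0$. The latter gives $\frac d{dt}\|u_t\|_0^2=\langle(\re X)'u,u\rangle$, so $u=0$ by Gronwall's lemma.

For finite $N$, \eqref{eq:gal} is a linear ordinary differential equation in dimension $2N+1$ with $2N+1$ linear boundary conditions. Uniqueness therefore implies existence in that case.

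\emph{An a priori estimate.} Let $s=k+\frac12$, where $k\ge0$ is an integer. We claim that smooth solutions of \eqref{eq:gal} satisfy
\begin{equation}\label{eq:apriori}
\sup_t\|u_t\|_s\le C\Lambda,\qquad \Lambda:=\sup_t\|f_t\|_s+\|g\|_s+\sup_t\|u_t\|_0 ,
\end{equation}
where $C$ is independent of $N$, and uniform for $X$ in bounded subsets of $C^\infty(\Sigma)$. Put $u_\pm=P_\pm u$ and $R=\Pi P_\pm$, so that
\[
\partial_tu_\pm+R(Xu_\pm')=Rf-R(Xu_\mp').
\]
The operator $P_\pm X\partial_\theta P_\mp$ has matrix entries $im\hat X(n-m)$ with $|n-m|=|n|+|m|$. These decrease rapidly, so it is bounded from $L^2$ to $H^s$. Differentiating $k$ times, we find that $v=\partial_\theta^ku_\pm$ satisfies $\partial_tv+R(Xv')=F$, with $\|F\|_{1/2}\le C(\Lambda+\|u_\pm\|_s)$.

Let $E=\pm Q(v)=\sum|n|^{2s}|\hat u_\pm(n)|^2$. Then $\|u_\pm\|_s^2\le C(E+\Lambda^2)$ and $|\langle F,v'\rangle|\le\|F\|_{1/2}E^{1/2}$. Hence \eqref{eq:area} gives
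\[
\pm\, dE/dt\ge -C(E+\Lambda^2).
\]
For $u_+$ we integrate this backwards from $t=1$, and for $u_-$ forwards from $t=0$. In both cases the initial value of $E$ is at most $\|g\|_s^2$. This proves \eqref{eq:apriori}.

\emph{Existence and continuity.} Let $(X^j,f^j,g^j)\to(X,f,g)$ and $N_j\to\infty$, where $N_j=\infty$ is allowed, and let $u^j$ solve the corresponding problem \eqref{eq:gal}. Put $M_j=\sup_t\|u^j_t\|_0$. If $M_j$ is bounded, then \eqref{eq:apriori} and the equation bound all derivatives of $u^j$. Every subsequence then has a further subsequence converging in $C^\infty(\Sigma)$ to a solution of \eqref{eq:bvp}, and by uniqueness the whole sequence converges. If $M_j\to\infty$ along a subsequence, the same argument applied to $u^j/M_j$ produces a non-zero solution with $f=g=0$, which is impossible. Taking $N_j=j$ proves existence, and taking $N_j=\infty$ then proves continuity.

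\emph{Families.} Let the data depend on a parameter. The difference of two solutions is
\[
\tilde u-u=S\big(\tilde X,\ \tilde f-f-(\tilde X-X)u',\ \tilde g-g\big).
\]
Since $S$ is continuous, and linear in $(f,g)$, each partial derivative $\partial u$ with respect to the parameter exists and equals $S(X,\partial f-(\partial X)u',\partial g)$. By induction on $k$, data of class $C^k$ in the parameter give solutions of class $C^k$. The same formula shows that holomorphic data give holomorphic solutions.
\end{proof}

For the rest of this section let $h:=S(X,0,e^{i\theta})$. By the boundary conditions, $h_0$ extends holomorphically to a function $f_+$ on $\bbD_+$, and $h_1$ to a function $f_-=z+O(z^{-1})$ on $\bbD_-$. We have to show that the curves $h_t$ are embedded.

\begin{lem}\label{lem:imm}
The functions $h'$, $df_+/dz$ and $df_-/dz$ have no zeros. If $\im X>0$, then
\[
f_+\cup h\cup f_-:\ \bbD_+\cup\Sigma\cup\bbD_-\longrightarrow\bbC P^1
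\]
is a homeomorphism.
\end{lem}

\begin{proof}
We solve for the logarithm of $h'$. Let $w=S(X,-X'-iX,0)$ and $\rho=ie^{i\theta+w}$. Then $\partial_t\rho+(X\rho)'=0$, which says that the form $\rho\,(d\theta-Xdt)$ is closed. As $\rho_0$ has only modes $n\ge1$, the period of this form vanishes, so it equals $dk$ for some solution $k$ of \eqref{eq:main}, and $P_-k_0=0$. As $e^{w_1}-1$ has only negative modes, we can choose the additive constant in $k$ so that $P_+k_1=e^{i\theta}$. By uniqueness $k=h$. Thus $h'=\rho$, and the derivatives of $f_+$ and $f_-$ are the exponentials of the holomorphic extensions of $w_0$ and $w_1$.

If $\im X>0$, then $\partial_th=-Xh'$ points to the right of the curve $h_t$. So each of the three maps is a local diffeomorphism up to the boundary, and at each seam the two adjacent pieces go to opposite sides of the curve. The union is a local homeomorphism between spheres. It is therefore a covering, and hence a homeomorphism.
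\end{proof}

\subsection{Quasiconformal extension}

A limit of embedded curves can touch itself. The next proposition rules this out, and its constants involve only $\|X\|_*$. The construction is related in spirit to Becker's quasiconformal extension of a Loewner chain \cite{Bec}.

\begin{prop}\label{prop:qc}
Let $X\in\cP$ satisfy $\im X>0$, and let $D_t$ be the closed disc bounded by $h_t$. There is an absolute constant $C$ such that the following hold with $K=e^{C\|X\|_*}$.
\begin{enumerate}
\item[(a)] The maps $f_+$, $f_-$ and all the $h_t$ extend to elements of $\cQ_K$, and $D_s\subset D_t$ for $s\le t$.
\item[(b)] For each interval $I=[t_0,t_1]\subset[0,1]$ there is a map $G_I\in\cQ_K\circ\cQ_K^{-1}$, holomorphic on $\mathring D_{t_1}\setminus D_{t_0}$, such that $G_I\circ h$ solves \eqref{eq:main} on $S^1\times I$, and $G_I\circ h_t$ extends to an element of $\cQ_{K^{|I|}}$ for every $t\in I$.
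\end{enumerate}
\end{prop}

\begin{proof}
On an interval of length $r$, let $g$ be the difference between $X_t$ and the affine function that agrees with it at the endpoints. Taking the second difference centred at a maximum of $|g|$ and reaching the nearer endpoint, we get
\begin{equation}\label{eq:affine}
\max|g|\le \tfrac12 r\|X\|_* .
\end{equation}
Fix $\kappa\in C_c^\infty(\bbR,\bbC)$ with $\int\kappa=1$ and $\int s\kappa(s)\,ds=i$, and extend $X$ to the cylinder by
\[
\tilde X(x+iy,t)=\int X(x+ys,t)\,\kappa(s)\,ds .
\]
Integration by parts gives $2\bar\partial\tilde X=-y^{-1}\int X(x+ys,t)\lambda(s)\,ds$, where $\lambda=\frac d{ds}\big((1+is)\kappa\big)$. The function $\lambda$ is orthogonal to the affine functions, so $|\bar\partial\tilde X|\le C\|X\|_*$ by \eqref{eq:affine}. Multiplying by a fixed cut-off function of $y$, we obtain a smooth time-dependent vector field $V$, supported in $\{|y|\le1\}$, with $V=X$ on $S^1$ and $|\bar\partial V|\le C\|X\|_*$.

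Let $\Phi_t$ be the flow of $V$, viewed as a diffeomorphism of $\bbC$. It is the identity near $0$ and on $\{|z|>3\}$. A tangent vector $\xi$ transported by the flow satisfies $\frac d{dt}\log|\xi|=\re(\partial V+\bar\partial V\,\bar\xi/\xi)$ in the cylinder coordinate. Hence $\Phi_t$ is $K_0$-quasiconformal with $K_0=\exp(2\|\bar\partial V\|_{L^\infty})$.

Along $S^1$ the field $V$ points strictly into $\bbD$, so each trajectory meets $S^1$ at most once. Thus $p(\theta,t)=\Phi_t^{-1}(\theta)$ is a bijection from $\Sigma$ to $\Phi_1^{-1}(\bbD)\setminus\mathring\bbD$. Differentiating $\Phi_t(p(\theta,t))=\theta$, we get
\begin{equation}\label{eq:dp}
D\Phi_t\circ dp=d\theta-X\,dt=dh/h' .
\end{equation}
In particular $p$ is a diffeomorphism. Define
\[
F=f_+\ \text{ on }\bbD,\qquad F=h\circ p^{-1}\ \text{ on }p(\Sigma),\qquad F=f_-\circ\Phi_1\ \text{ on }\Phi_1^{-1}(\bbD_-).
\]
This is a piecewise smooth homeomorphism by Lemma~\ref{lem:imm}. By \eqref{eq:dp}, its differential at $p(\theta,t)$ is a complex multiple of $D\Phi_t$. So $F$ is $K_0$-quasiconformal, and $H_t:=F\circ\Phi_t^{-1}$ belongs to $\cQ_{K_0^2}$. The map $H_t$ extends $h_t$, the maps $H_0$ and $H_1$ extend $f_+$ and $f_-$, and the discs $H_t(\bbD)$ increase. This proves (a).

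For (b), apply the same construction to the restriction of $X$ to $I$. After rescaling time, its norm is at most $|I|\,\|X\|_*$, and the associated flow is $\Phi_t\circ\Phi_{t_0}^{-1}$. We obtain a solution $h^I$ whose slices extend to the maps $H^I_t=F^I\circ\Phi_{t_0}\circ\Phi_t^{-1}\in\cQ_{K^{|I|}}$. The map $G_I=H_t^I\circ H_t^{-1}$ is independent of $t\in I$, and $h^I=G_I\circ h$. It is holomorphic in the interior of $h(S^1\times I)$ because $dh^I$ and $dh$ are both multiples of $d\theta-Xdt$.
\end{proof}

Since $\cQ_K$ is compact, property (a) passes to uniform limits of the functions $h$.

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
By Proposition~\ref{prop:bvp}, $h$ is the limit of the solutions associated to $X+i/n$, so it satisfies (a). Together with Lemma~\ref{lem:imm}, this shows that $f_\pm$ and the $h_t$ are smooth embeddings, and that $(f_+,f_-)$ is the normal form of the annulus $A=D_1\setminus\mathring D_0$. The image of $h$ lies in $A$ because the discs are nested. It is all of $A$ because $h_0$ and $h_1$ have different winding numbers about each point of $\mathring D_1\setminus D_0$. Thus $h$ is a framing of $A$. The statements about continuity and families follow from Proposition~\ref{prop:bvp}.
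\end{proof}

\section{Polar decomposition of annuli}

\subsection{Harmonic measure near the thin part}

Let $A\subset\bbC$ be an annulus with thin part $Z$, and let $u$ be the harmonic measure of $\partial_{in}A$ in $\mathring A$. It is a bounded harmonic function, smooth up to the boundary away from $Z$, equal to $1$ on $\partial_{in}A\setminus Z$ and to $0$ on $\partial_{out}A\setminus Z$.

\begin{lem}\label{lem:formula}
Suppose that $A=\Exp(ib)\cup\psi$ with $b\ge0$. Then $b(\theta)=0$ if and only if $\varphi_{out}(\theta)\in Z$. At all other points,
\[
b(\theta)^{-1}=|\varphi_{out}'(\theta)|\cdot|\nabla u(\varphi_{out}(\theta))| .
\]
\end{lem}

\begin{proof}
Let $h:\Sigma\to A$ be the framing of $\Exp(ib)$, so that $h_1=\varphi_{out}$. If $b(\theta)=0$, then $h(\theta,t)$ is independent of $t$, and so lies in $Z$. If $b(\theta)>0$, then $h$ is a local diffeomorphism at $(\theta,0)$ and at $(\theta,1)$. So $A$ contains a one-sided neighbourhood of each of the two image points, and neither lies in $Z$.

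Let $J$ be a component of $\{b>0\}$. The function $w=\int d\theta/b-it$ solves \eqref{eq:main} on $J\times[0,1]$. Since $b$ is Lipschitz, it identifies this set with an infinite strip (or with a cylinder, if $J=S^1$). In this coordinate $h$ is holomorphic, so $u\circ h$ is a bounded harmonic function on the strip with boundary values $1$ and $0$. Hence $u\circ h=1-t$. The formula follows by differentiating at $t=1$, where $\partial_th=-ib\varphi_{out}'$ is normal to the boundary.
\end{proof}

So there is only one candidate for $b$, and the problem is to show that it is smooth. We thicken the annulus, and prove estimates that are uniform in the thickening.

\begin{prop}\label{prop:thin}
Let $M$ be a manifold with corners, and let $c_m:S^1\to\bbC/2\pi\bbZ$, $m\in M$, be a smooth family of homotopically non-trivial embeddings with $\im c_m\ge0$. For $p=(m,\eps)\in M\times(0,1]$, let $A_p$ be the closed region between $\{y=0\}$ and $\Gamma_p=c_m(S^1)+i\eps$. Let $u$ be the harmonic function on $A_p$ that equals $0$ on $\{y=0\}$ and $1$ on $\Gamma_p$. Then
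\[
\beta(x,p):=1/\partial_yu(x,0)
\]
extends to a smooth function on $S^1\times M\times[0,1]$.
\end{prop}

\begin{proof}
For $\eps>0$ the annuli are thick, and $u$ is jointly smooth in $(x,y,p)$ up to the boundary. It suffices to bound every derivative of $\beta$ for $p$ near a given point $p_0=(m_0,0)$. All constants below are uniform in such $p$. Choose $Y$ with $A_p\subset\{y\le Y\}$. The maximum principle gives $u\ge y/Y$, so $\partial_yu(x,0)\ge1/Y$.

\emph{Coordinates.} The curve $\Gamma_{p_0}$ is horizontal wherever it touches $\{y=0\}$. So the function $x$ is an embedding on a neighbourhood of the contact set in $\Gamma_{p_0}$, and this persists for nearby $p$. Using a cut-off function, we find $\delta_0>0$ and a function $\tau(x,p)\ge0$, smooth up to $\eps=0$, such that $\Gamma_p$ and the graph of $\tau$ have the same intersection with $\{y\le\delta_0\}$. Then
\[
A_p\cap\{y\le\delta_0\}=\{0\le y\le\min(\tau,\delta_0)\},
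\]
and $\tau>0$ when $\eps>0$. Write $\tau'=\partial_x\tau$. In the coordinates $x$ and $\eta=y/\tau$,
\[
\tau^2\Delta=\partial_\eta^2+B,\qquad B=(E-\tau')E,\qquad E=\tau\partial_x-\tau'\eta\,\partial_\eta .
\]
Let $\cS^a$ be the space of smooth functions $F(x,\eta,p)$, defined for $0\le\eta\le1$ and $\eps>0$, such that
\[
|\partial_x^k\partial_\eta^l\partial_p^IF|\le C_{k,l,I}\,\tau^{a-k/2-|I|}\qquad\text{for all }k,l,I.
\]
As $\tau$ is non-negative on the whole circle, Taylor's formula gives $(\tau')^2\le2\|\tau''\|_{L^\infty}\tau$. Hence $\tau\in\cS^1$ and $\tau'\in\cS^{1/2}$. We also have $\tau^{-1}\in\cS^{-1}$ and $\cS^a\cS^{a'}\subset\cS^{a+a'}$. It follows that $E$ raises the index by $\frac12$ and that $B$ raises it by $1$. A derivative in the original variables $(x,y,p)$ lowers it by at most $1$.

\emph{An approximate solution.} Let $U_0=\eta$, and define $U_{j+1}$ by
\[
\partial_\eta^2U_{j+1}=-BU_j,\qquad U_{j+1}|_{\eta=0}=U_{j+1}|_{\eta=1}=0 .
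\]
By induction, $U_j\in\cS^j$, and $U_j$ is a polynomial in $\eta,\tau,\tau',\tau'',\dots$. Fix $N\ge3$ and let $U=U_0+\dots+U_{N-1}$. Then $\tau^2\Delta U=BU_{N-1}\in\cS^N$.

The functions $W_a=\tau^a(1+\eta-\eta^2)\in\cS^a$ will serve as barriers. They satisfy $\tau^2\Delta W_a=-2\tau^a+O(\tau^{a+1})$, so we can fix $0<\delta<\delta_0/6$ such that
\begin{equation}\label{eq:barrier}
\Delta W_a\le-\tau^{a-2}\qquad\text{where }\tau\le\delta,\quad\text{for }a=2,\dots,N.
\end{equation}
Define a weight $\omega$ on $A_p$ by $\omega=\min(\tau,3\delta)$ for $y\le\delta_0$ and $\omega=3\delta$ for $y>\delta_0$. It is uniformly Lipschitz. Let $\chi$ be a smooth function of $\omega$ that equals $1$ for $\omega\le2\delta$ and $0$ near $\omega=3\delta$, and put $v=u-\chi U$.

\emph{The error.} We claim that, in the variables $(x,y,p)$,
\begin{equation}\label{eq:error}
|\nabla^k\partial_p^Iv|\le C\omega^{N-|I|-k}\quad\text{on }A_p,\qquad\text{for }|I|\le N-2\text{ and all }k.
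\end{equation}
We use induction on $|I|$. Put $w=\partial_p^Iv$ and $a=N-|I|$. Since $\Delta v=-\Delta(\chi U)$, we have $|\nabla^k\Delta w|\le C\omega^{a-2-k}$. On $\{y=0\}$ we have $w=0$. On $\Gamma_p$ we have $v=1-\chi$, a function that has bounded derivatives and vanishes where $\omega\le2\delta$. Apply $\partial_p^I$ to this identity, evaluated at $c_m(\theta)+i\eps$. This expresses $w|_{\Gamma_p}$, with smooth coefficients, through derivatives of $1-\chi$ and terms $\nabla^l\partial_p^Jv$ with $|J|<|I|$ and $l+|J|\le|I|$. By the inductive hypothesis, the $k$th derivative of $w$ along $\Gamma_p$ is $O(\omega^{a-k})$.

As $a\ge2$, both $\Delta w$ and the boundary values of $w$ are bounded. Comparison with a multiple of $1+Y^2-y^2$ shows that $w$ is bounded on $A_p$. Therefore $|w|\le CW_a$ on the whole boundary of the region $\{\tau<\delta,\ 0<y<\tau\}$, including the part where $\tau=\delta$. By \eqref{eq:barrier} and the maximum principle, the same holds inside this region, after increasing $C$. Thus $|w|\le C\omega^a$ on $A_p$.

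Finally, given $z\in A_p$, magnify the disc of radius $c\,\omega(z)$ about $z$ by the factor $1/\omega(z)$. If $c$ is small, then $\omega$ is comparable to $\omega(z)$ on the part of $A_p$ in this disc. The magnified disc meets at most one boundary curve, in a graph with uniformly bounded derivatives. The rescaled function $w$ is $O(\omega(z)^a)$, and so are all derivatives of its Laplacian and of its boundary values. The interior and boundary Schauder estimates \cite[Ch.~6]{GT} now give \eqref{eq:error}.

\emph{Conclusion.} Where $\tau\le\delta$ we have $\beta=\tau/q$, with
\[
q=1+\sum_{j=1}^{N-1}\partial_\eta U_j|_{\eta=0}+\tau\,\partial_yv(x,0).
\]
The sum is a polynomial in $\tau$ and its derivatives. By \eqref{eq:error}, the last term has bounded derivatives in $(x,p)$ up to order $N-2$. Also $q=1+O(\tau)$, so $q\ge\frac12$ on $\{\tau\le\delta'\}$ for some $0<\delta'\le\delta$. On that set, the derivatives of $\beta$ up to order $N-2$ are bounded. On $\{\tau\ge\delta'\}$ the same follows from \eqref{eq:error} and $\partial_yu(x,0)\ge1/Y$. As $N$ was arbitrary, the proof is complete.
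\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polar}]
The map preserves smooth families, because $\Exp$ and welding do.

Given $A$ in normal form, let $R$ be the conformal map from the exterior of $\partial_{in}A$ onto $\bbD_-$ with $R(z)=cz+O(1)$ and $c>0$. Put $\sigma(A)=R\circ\varphi_{in}\in\Diff(S^1)$. The map $\sigma$ preserves smooth families. The exterior of $\partial_{in}A$ is the disc $\bbD_-\cup A$, which does not depend on $\varphi_{in}$, so $\sigma(A\cup\psi)=\sigma(A)\circ\psi$. Hence, if $A=\Exp(ib)\cup\psi$, then $b$ is given by Lemma~\ref{lem:formula} and
\begin{equation}\label{eq:psi}
\psi=\sigma(\Exp(ib))^{-1}\circ\sigma(A).
\end{equation}
This proves injectivity.

A thick annulus is isomorphic to some $\{e^{-r}\le|z|\le1\}$ with $\varphi_{out}=e^{i\gamma}$. The function $e^{i\gamma(\theta)+r(t-1)}$ solves \eqref{eq:main} with $X=ir/\gamma'$, so thick annuli lie in the image.

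Now let $A_m$ be any smooth family. Apply the Riemann map of the outer disc that sends $f_+(0)$ to $0$ with positive derivative. We obtain representatives with $\varphi_{out}=e^{i\gamma_m}$ and $\varphi_{in}=e^{ic_m}$, where $\gamma_m\in\Diff(S^1)$ and $c_m$ is as in Proposition~\ref{prop:thin}. Replacing $c_m$ by $c_m+i\eps$ gives a smooth family $A_{m,\eps}$, which is thick for $\eps>0$. For those $\eps$ we have
\begin{equation}\label{eq:thick}
A_{m,\eps}=\Exp(ib_{m,\eps})\cup\psi_{m,\eps},\qquad b_{m,\eps}(\theta)=\beta(\gamma_m(\theta),m,\eps)/\gamma_m'(\theta),
\end{equation}
by Lemma~\ref{lem:formula}. By Proposition~\ref{prop:thin}, $b_{m,\eps}$ extends smoothly to $\eps=0$. By Theorem~\ref{thm:exp} and \eqref{eq:psi}, so does $\psi_{m,\eps}$. The factorisation \eqref{eq:thick} then persists at $\eps=0$. So our map is bijective, and its inverse preserves smooth families.

It remains to check continuity. Any convergent sequence in a Fr\'echet space has a subsequence such that the infinite polygon through its terms, together with the limit, has a smooth parametrisation \cite[2.8]{KM}. So on a relatively open subset of a convex set, a map that preserves smooth families is continuous. Locally, the pairs $(b,\psi)$ form such a set, and so do the pairs $(\gamma,c)$ with $\im c\ge0$. The same argument shows that Riemann maps depend continuously on pointed discs, so $(\gamma,c)$ depends continuously on $A$. Hence both directions are continuous.
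\end{proof}

\subsection{Products of exponentials}

\begin{proof}[Proof of Corollary~\ref{cor:three}]
If $X$ is a real vector field with flow $\phi_t$, then $\phi_1\circ\phi_t^{-1}$ is a framing with path $X$, so $\Exp(X)=\phi_1$. Any $\psi\in\Diff(S^1)$ can be composed with a rotation so that its rotation number becomes the golden mean. By Herman's theorem \cite{Her}, such a diffeomorphism is smoothly conjugate to a rotation, and hence is an exponential. So $\psi$ is a product of two exponentials, as is well known, and the first assertion follows from Theorem~\ref{thm:polar}.

For the second, let $\psi(\theta)=\theta+\pi+\frac1{10}\sin2\theta$. Let $T\subset S^1$ be a finite set that contains $0$, $\pi$, $\frac\pi4$ and $\psi(\frac\pi4)$, and whose gaps are shorter than $1$. Choose $b\ge0$ vanishing exactly on $\psi(T)$, with $b''>0$ there, and let $A=\Exp(ib)\cup\psi$. Let $k$ be the framing of $\Exp(ib)$. At a zero of $b$ we have $\partial_tk'=0$, so near that zero $k_1-k_0=-ib\,(k_1'+o(1))$. This vector is asymptotically normal to $\partial_{out}A$. Hence, for $q\in T$ and $\theta$ near $q$,
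\begin{equation}\label{eq:contact}
\varphi_{in}(q)=\varphi_{out}(\psi(q)),\qquad \operatorname{dist}(\varphi_{in}(\theta),\partial_{out}A)\ge c|\theta-q|^2 .
\end{equation}

Suppose that $A=\Exp(X_2)\cup\Exp(X_1)$ with $X_j\in\Witt^{in}$. The two framings combine to a piecewise smooth map $h:S^1\times[0,2]\to A$, whose path $X$ equals $X_j$ on $[j-1,j]$. Let $\phi_t$ be the flow of $\re X$, and let $g_j$ be the time-one map of $\re X_j$.

Fix $q\in T$. Since the curves $h_t$ are nested, the thin point $\varphi_{in}(q)$ lies on all of them, say at the parameter $\vartheta(t)$. The function $\vartheta$ is piecewise smooth by the implicit function theorem, and \eqref{eq:main} gives $d\vartheta/dt=X(\vartheta,t)$. So $\vartheta(t)=\phi_t(q)$, the function $\im X$ vanishes along this trajectory, and $g_2g_1(q)=\psi(q)$. Suppose that $\vartheta$ is non-constant on both $[0,1]$ and $[1,2]$. Then each $\im X_j$ vanishes on the arc swept out, and so vanishes to infinite order at every point of that arc. From
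\[
\tfrac d{dt}\,h(\phi_t(\theta),t)=-i\,(h'\im X)(\phi_t(\theta),t)
\]
we get $\operatorname{dist}(\varphi_{in}(\theta),\partial_{out}A)=O(|\theta-q|^3)$, contrary to \eqref{eq:contact}. We conclude that $g_1(q)\in\{q,\psi(q)\}$.

Lift $g_1$ and $T$ to $\bbR$. For $q\in T$, the number $g_1(q)-q$ is within $\frac1{10}$ of $\pi n(q)$ for an integer $n(q)$, whose parity records which alternative holds. As $g_1$ is increasing and the gaps of $T$ are shorter than $1$, the function $n$ is non-decreasing. It is also periodic, hence constant. Therefore $g_1$ or $g_2$ agrees with $\psi$ on all of $T$. That map exchanges $0$ and $\pi$, so its vector field has no zeros. It is then conjugate to a rotation, necessarily of order two. But $\psi^2(\frac\pi4)\ne\frac\pi4$, a contradiction.
\end{proof}

\section{Annuli with quasisymmetric boundary}\label{sec:qs}

Let $\Ann^{qs}$ be the set of pairs $(f_+,f_-)$ satisfying \eqref{eq:normal}, where $f_\pm$ is the restriction to $\bbD_\pm$ of a quasiconformal homeomorphism of $\bbC$ that is holomorphic on $\mathring\bbD_\pm$. Up to a translation in the normalisation, this is the semigroup $\mathcal A$ of \cite{RS}.

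\subsection{Weak solutions}

Write $[\,\cdot\,]_\alpha$ for the H\"older seminorm. If $\alpha+\beta>1$, then the Riemann--Stieltjes integral $\int f\,dv$ exists for $f\in C^\alpha$ and $v\in C^\beta$. On an interval $J$ of length $r$ it satisfies Young's inequality \cite{You}:
\begin{equation}\label{eq:young}
\Big|\int_Jf\,dv\Big|\le C\big(\inf_J|f|+r^\alpha[f]_\alpha\big)\,r^\beta[v]_\beta .
\end{equation}
Almost every slice of a Zygmund path lies in $C^\gamma$ for all $\gamma<1$, with norm at most $C_\gamma\|X\|_*$. Log-Lipschitz functions also lie in all these spaces. So the following makes sense in both cases.

\begin{defn}
A \emph{weak solution} of \eqref{eq:main} is a continuous function $u$ such that $\sup_t[u_t]_\alpha<\infty$ for some $\alpha>0$, and
\begin{equation}\label{eq:weak}
\int_{S^1}\phi\,(u_t-u_s)\,d\theta+\int_s^t\Big(\int_{S^1}\phi X_r\,du_r\Big)dr=0
\end{equation}
for all $s<t$ and $\phi\in C^\infty(S^1)$. It is \emph{quasisymmetric} if, for some $K$, all its slices extend to $K$-quasiconformal homeomorphisms of $\bbC$. A \emph{quasisymmetric framing} of $(f_+,f_-)\in\Ann^{qs}$ is a quasisymmetric weak solution $h$ on $\Sigma$ with $h_0=f_+|_{S^1}$ and $h_1=f_-|_{S^1}$.
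\end{defn}

\begin{lem}\label{lem:compact}
Let $X^n$ be Zygmund paths with bounded norms, and let $u^n$ be weak solutions for $X^n$ whose slices are uniformly bounded in some $C^\alpha$. Along a subsequence, $X^n$ converges weak-$*$ in $L^\infty(\Sigma)$ to a Zygmund path $X$, and $u^n$ converges uniformly to a weak solution for $X$.
\end{lem}

\begin{proof}
The conditions $\im X\ge0$ and $\|X\|_*\le C$ define a weak-$*$ sequentially compact set. By \eqref{eq:weak} and \eqref{eq:young}, each Fourier coefficient of $u^n_t$ is Lipschitz in $t$, uniformly in $n$. With the H\"older bound, this makes the $u^n$ equicontinuous. So a subsequence converges uniformly to some $u$, and hence converges in $C([0,1],C^{\alpha/2})$.

By \eqref{eq:young}, the second term of \eqref{eq:weak} is a bilinear form $\mathcal B(X,u)$ bounded by $C\|X\|_*\sup_t[u_t]_{\alpha/2}$. If $v$ is a mollification of $u$ in $\theta$, then $\mathcal B(X^n,v)\to\mathcal B(X,v)$ by weak-$*$ convergence. Such $v$ approximate $u$ in $C([0,1],C^{\alpha/2})$, so $\mathcal B(X^n,u^n)\to\mathcal B(X,u)$.
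\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qs}(i)]
\emph{Existence.} Extend $X$ by zero to all times, convolve with a non-negative mollifier, and add $i/n$. This gives smooth paths $X^n$ converging weak-$*$ to $X$, with $\im X^n>0$ and $\|X^n\|_*\le\|X\|_*+1/n$. By Proposition~\ref{prop:qc}, \eqref{eq:holder} and Lemma~\ref{lem:compact}, a subsequence of the associated framings converges to a weak solution $h$ with property (a), where $K=e^{C\|X\|_*}$. So $h$ is a quasisymmetric framing of some $(f_+,f_-)\in\Ann^{qs}$.

The limit also has property (b), with the equation understood weakly. Indeed, for a given $I$ we may pass to a further subsequence along which the maps $G_I$ converge, and apply Lemma~\ref{lem:compact} on $S^1\times I$.

\emph{Uniqueness.} Let $\tilde h$ be a quasisymmetric framing of $(\tilde f_+,\tilde f_-)$ with the same path, and with H\"older exponent $\alpha<1$. Choose $\beta<1$ with $\alpha+2\beta>2/\beta$. Divide $[0,1]$ into intervals $I=[t_{j-1},t_j]$ so short that $K^{|I|}\le1/\beta$. Lemma~\ref{lem:factor} of the appendix applies to the solutions $\tilde h$ and $G_I\circ h$. It shows that $\tilde h=g_j\circ h$ on $S^1\times I$, where $g_j$ is continuous on $D_{t_j}\setminus\mathring D_{t_{j-1}}$ and holomorphic on $\mathring D_{t_j}\setminus D_{t_{j-1}}$.

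Consider the functions $g_j$, together with $\tilde f_+\circ f_+^{-1}$ on $D_0$ and $\tilde f_-\circ f_-^{-1}$ outside $\mathring D_1$. Consecutive ones agree on their common curve, and a point in the domains of two of them lies on all the curves in between. So they define a continuous map $g:\bbC\to\bbC$ with
\[
\tilde h=g\circ h,\qquad g(z)=z+O(z^{-1}).
\]
It is holomorphic away from $\Gamma=\bigcup_j\partial D_{t_j}$. Both $\Gamma$ and $g(\Gamma)=\bigcup_j\tilde h_{t_j}(S^1)$ are finite unions of quasicircles, and so have area zero. As a map of the sphere, $g$ has degree one, so every point outside $g(\Gamma)$ has exactly one preimage. By the area formula, $\int_{B\setminus\Gamma}|dg/dz|^2$ is finite for every bounded disc $B$.

We now remove the quasicircles one at a time. Let $g$ be holomorphic on $\Omega\setminus H(S^1)$, where $\Omega$ is open and $H$ is quasiconformal. Then $g\circ H$ is continuous on $H^{-1}(\Omega)$, and its gradient off $S^1$ is square integrable on bounded sets. So it lies in $W^{1,2}_{loc}$ across $S^1$. Quasiconformal maps preserve $W^{1,2}_{loc}$, so $g\in W^{1,2}_{loc}(\Omega)$, and $g$ is holomorphic on $\Omega$ by Weyl's lemma. We conclude that $g$ is entire. Hence $g=\id$ and $\tilde h=h$.
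\end{proof}

\subsection{Surjectivity}

We will factor a quasisymmetric annulus as $\Exp(ib)$, with $b\ge0$ Lipschitz, multiplied on each side by a quasisymmetric homeomorphism. The two outer factors are handled by the classical parametric method \cite{GR,Rei}.

\begin{lem}\label{lem:real}
Let $\psi$ be a quasisymmetric homeomorphism of $S^1$, and let $g:S^1\to\bbC$ extend to a quasiconformal homeomorphism of $\bbC$. Then some real Zygmund path has a quasisymmetric weak solution $u$ with $u_0=g$ and $u_1=g\circ\psi^{-1}$.
\end{lem}

\begin{proof}
If $\phi_t$ is the flow of a smooth real path, then $g\circ\phi_t^{-1}$ is a weak solution, as one sees by mollifying $g$. Weak solutions can be concatenated, and rotations come from constant paths. So we may assume that $\psi(0)=0$.

Extend the lift of $\psi$ to a quasiconformal map of $\bbC$ that commutes with complex conjugation and with translation by $2\pi$. Let $\mu$ be its Beltrami coefficient, and let $\mu^n$ be obtained by setting $\mu$ to zero on $\{|y|<1/n\}$. For $|\lambda|<1/\|\mu\|_{L^\infty}$, let $w^n_\lambda$ be the quasiconformal map of $\bbC$ with coefficient $\lambda\mu^n$ that fixes $0$ and $2\pi$. It commutes with translation by $2\pi$, is holomorphic near $\bbR$, and depends holomorphically on $\lambda$ \cite{AB}. For $\lambda=t\in[0,1]$ it preserves $\bbR$, where it is the flow of a smooth real path $X^n$ with $X^n(0,t)=0$.

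Given $t$, $\theta$ and $r>0$, let $x_1,x_2,x_3$ be the preimages of $\theta-r,\theta,\theta+r$ under $w^n_t$. The holomorphic function
\[
\lambda\mapsto\frac{w^n_\lambda(x_2)-w^n_\lambda(x_1)}{w^n_\lambda(x_3)-w^n_\lambda(x_1)}
\]
omits $0$ and $1$, and equals $\frac12$ at $\lambda=t$. By the Schwarz--Pick lemma, its derivative there is bounded in terms of $\|\mu\|_{L^\infty}$. That derivative is
\[
-\big(X^n(\theta+r,t)-2X^n(\theta,t)+X^n(\theta-r,t)\big)/4r .
\]
The proof of \eqref{eq:affine}, applied on $[0,2\pi]$, then bounds $X^n$ itself. So $\|X^n\|_*$ is bounded.

As $n\to\infty$, the maps $w^n_t$ converge to the normalised map $w_t$ with coefficient $t\mu$. By Lemma~\ref{lem:compact}, $u_t=g\circ w_t^{-1}$ is a weak solution for a real Zygmund path. It is quasisymmetric, and $w_1|_{S^1}=\psi$.
\end{proof}

\begin{prop}\label{prop:middle}
For each $(f_+,f_-)\in\Ann^{qs}$ there are a Lipschitz function $b\ge0$ on $S^1$, quasisymmetric homeomorphisms $\psi_\pm$, and a quasisymmetric weak solution $k$ for the constant path $ib$, such that $k_0=f_+\circ\psi_+$ and $k_1=f_-\circ\psi_-$.
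\end{prop}

\begin{proof}
Let $F_\pm$ be quasiconformal extensions of $f_\pm$. For $\frac12\le r<1$ put $F_+^r(z)=F_+(rz)$ and $F_-^r(z)=F_-(z/r)$. The analytic curves $F^r_\pm(S^1)$ bound a thick annulus $A^r$. We first treat $A^r$, with all constants independent of $r$.

Let $\phi$ be a conformal map from $\{-1\le\im w\le0\}/\ell\bbZ$ onto $A^r$ that sends $\bbR/\ell\bbZ$ to the inner boundary. Since $A^r\subset A^{1/2}$, we have $\ell\ge c$. The map $(F_+^r)^{-1}\circ\phi$ lifts to a uniformly quasiconformal embedding of the strip into the closed lower half-plane. Its restriction to $\bbR$ is an increasing function $\xi:\bbR\to\bbR$ with $\xi(s+\ell)=\xi(s)+2\pi$. By reflection the embedding extends to $\{|\im w|<1\}$. A $K$-quasiconformal embedding of a disc is quasisymmetric on the concentric disc of half the radius, with constants depending only on $K$ \cite[\S3.6]{AIM}. Hence the measure $\nu=d\xi$ has the following property:
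\begin{equation}\label{eq:doubling}
\nu(I)\asymp\nu(J)\quad\text{for intersecting intervals $I,J$ of bounded and comparable lengths.}
\end{equation}

We smooth $\xi$ at the scale of the width of the strip. Fix a smooth probability density $\rho$, supported in $[-1,1]$ and positive on $(-1,1)$, and let $\Theta=\rho*\xi$. By \eqref{eq:doubling},
\begin{equation}\label{eq:Theta}
\Theta'(s)\asymp\nu([s-1,s+1]),\qquad |\Theta''|\le C\,\Theta' .
\end{equation}
Define $b=\Theta'\circ\Theta^{-1}$ and $\psi=\xi\circ\Theta^{-1}$. Then $b$ is a smooth positive function on $S^1$, with $|b'|\le C$. Since $\int_{S^1}d\theta/b=\ell\ge c$, also $b\le C$.

The map $\psi$ is uniformly quasisymmetric. To see this, let $I,J$ be adjacent intervals with $|\Theta(I)|=|\Theta(J)|$; we need $\nu(I)\asymp\nu(J)$. If both have length at most $1$, then their lengths are comparable because $\log\Theta'$ is Lipschitz, and \eqref{eq:doubling} applies. Otherwise both have length at least $c$, for the same reason. In that case \eqref{eq:doubling} and \eqref{eq:Theta} give $\nu(I)\asymp|\Theta(I)|=|\Theta(J)|\asymp\nu(J)$. Let $\Psi$ be a uniformly quasiconformal extension of $\psi$ to $\bbC$ that fixes $0$.

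The function $k(\theta,t)=\phi(\Theta^{-1}(\theta)-it)$ solves \eqref{eq:main} for $X=ib$, and $k_0=F_+^r\circ\psi$. We compare it with the solution $h$ of Proposition~\ref{prop:qc} for the same path, whose slices extend to maps $H_t\in\cQ_K$ with $K$ independent of $r$. Define $G:D_1\to F_-^r(\bbD)$ by
\[
G=F_+^r\circ\Psi\circ H_0^{-1}\ \text{ on }D_0,\qquad G=k\circ h^{-1}\ \text{ on }D_1\setminus\mathring D_0 .
\]
The second piece is conformal, so $G$ is a uniformly quasiconformal homeomorphism. Extending the self-map $(F^r_-)^{-1}\circ G\circ H_1$ of $\bbD$ by reflection, we extend $G$ to a uniformly quasiconformal map of $\bbC P^1$.

Now let $r\to1$. The maps $F_+^r$, $\Psi$ and $H_0$ stay in compact families of homeomorphisms, so $G$ sends three uniformly separated points of $\partial D_0$ to uniformly separated points. The maps $G$ are therefore uniformly H\"older in the spherical metric, and converge along a subsequence to a quasiconformal map. We may assume that $b$, $\Psi$ and $H_1$ converge too and, by Lemma~\ref{lem:compact}, so do $h$ and $k=G\circ h$. We denote the limits by the same letters.

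The limit $k=G\circ h$ is a weak solution for $ib$, with $k_0=f_+\circ\psi$, and $h$ has property (a) of Proposition~\ref{prop:qc}. The set $G(D_1)=F_-(\bbD)$ is bounded. After composing $G$ with a diffeomorphism supported outside $D_1$, we may thus assume that $G(\infty)=\infty$. So $k$ is quasisymmetric. Take $\psi_+=\psi$ and $\psi_-=F_-^{-1}\circ G\circ H_1|_{S^1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qs}(ii)]
Lemma~\ref{lem:real} gives quasisymmetric weak solutions leading from $f_+$ to $f_+\circ\psi_+$, and from $f_-\circ\psi_-$ to $f_-$. Insert the solution of Proposition~\ref{prop:middle} between them, and rescale time. The result is a quasisymmetric framing of $(f_+,f_-)$ with a Zygmund path.
\end{proof}

\subsection{A path without exponential}

\begin{proof}[Proof of Theorem~\ref{thm:qs}(iii)]
Let $a:S^1\to\bbR$ be smooth away from $0$, with $a(\theta)=0$ for small $\theta\le0$ and $a(\theta)=\theta\log(1/\theta)$ for small $\theta>0$. This function is log-Lipschitz. Let $X=a$ for $\frac13<t<\frac23$, and $X=i$ at all other times.

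Let $u$ be a weak solution. By Weyl's lemma, $u=g_+(\theta-i(t-\frac13))$ on the first third of $\Sigma$ and $u=g_-(\theta-i(t-\frac23))$ on the last third. Here $g_+$ and $g_-$ are holomorphic in strips above and below $\bbR$, and continuous up to $\bbR$. On the middle third, $u$ is constant along the trajectories of $a$: this is standard where $a$ is smooth, and follows at $\theta=0$ by continuity. With $\lambda=e^{-1/3}$, we get for small real $x$
\[
g_+(x)=g_-(x)\quad(x\le0),\qquad g_+(x)=g_-(x^\lambda)\quad(x>0).
\]

By the first identity, the functions $g_\pm(e^w)$ combine to a holomorphic function $g$ on a half-strip $\{\re w<-R,\ 0\le\im w\le2\pi\}$. It tends to $g_+(0)$ as $\re w\to-\infty$. By the second identity, $g(w)=g(Lw)$ for large negative $w$, where $Lw=\lambda w+2\pi i$ is a dilation centred at $w_0=2\pi i/(1-\lambda)$.

For small $\eps$, each ray of the sector $\{\pi<\arg(w-w_0)<\pi+\eps\}$ crosses the half-strip in a fundamental segment for $L$. By Morera's theorem, $g$ defines an $L$-invariant holomorphic function on this sector. It tends uniformly to $g_+(0)$ as $\arg(w-w_0)\to\pi$, so it is constant by the reflection principle. Hence $g_+$, $g_-$ and $u$ are constant.
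\end{proof}

\appendix
\section{Cauchy integrals on quasicircles}

The following lemma was used in the proof of Theorem~\ref{thm:qs}(i). It is a version for weak solutions of \cite[Thm.~4.7]{HT24}. As there, the proof uses Cauchy integrals; to treat rough solutions we add a commutator estimate in the manner of DiPerna and Lions \cite{DL}.

\begin{lem}\label{lem:factor}
Let $0<\alpha,\beta<1$ satisfy $\alpha+2\beta>2/\beta$. Let $u$ and $k$ be weak solutions on $S^1\times[t_0,t_1]$ for the same Zygmund path. Assume that $\sup_t[u_t]_\alpha<\infty$, that each $k_t$ extends to an element of $\cQ_{1/\beta}$, and that the closed discs $D_t$ bounded by the $k_t$ increase with $t$. Then $u=g\circ k$, where $g$ is continuous on $D_{t_1}\setminus\mathring D_{t_0}$ and holomorphic on $\mathring D_{t_1}\setminus D_{t_0}$.
\end{lem}

\begin{proof}
The hypothesis implies that $\alpha+\beta>1$ and $2\beta>1$. By \eqref{eq:holder} and \eqref{eq:young}, the formula
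\[
\mathcal C_t(z)=\frac1{2\pi i}\int_{S^1}\frac{u_t\,dk_t}{k_t-z}
\]
defines a holomorphic function of $z\notin\partial D_t$.

\emph{Conservation.} We claim that $\mathcal C_s(z)=\mathcal C_t(z)$ whenever $z\notin k(S^1\times[s,t])$. Mollify in $\theta$, setting $u^\eps=\rho_\eps*u$ and $k^\eps=\rho_\eps*k$. By \eqref{eq:weak} these functions are Lipschitz, and almost everywhere
\[
(\partial_t+X\partial_\theta)u^\eps(\theta,t)=\int\rho_\eps(\theta-\vartheta)\big(X_t(\theta)-X_t(\vartheta)\big)\,du_t(\vartheta).
\]
The integrand is supported in an interval of length $2\eps$, vanishes at its centre, and has $C^\gamma$ seminorm $O(\eps^{-1})$. So for $\gamma$ close to $1$ the right hand side is $O(\eps^{\alpha+\gamma-1})$, by \eqref{eq:young}. Also $\partial_\theta u^\eps=O(\eps^{\alpha-1})$. The same bounds hold for $k^\eps$, with $\beta$ in place of $\alpha$. Therefore
\[
du^\eps\wedge dk^\eps=O(\eps^{\alpha+\beta+\gamma-2}),
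\]
which tends to $0$ if $\gamma$ is close enough to $1$. The claim follows by applying Stokes' theorem to $u^\eps dk^\eps/(k^\eps-z)$ and letting $\eps\to0$.

\emph{The jump.} We claim that $\mathcal C_t$ extends continuously to $\partial D_t$ from each side, and that at $k_t(\theta)$ the inner value minus the outer value is $u_t(\theta)$. We drop $t$ from the notation. Let $\mathcal N$ be the closed set of pairs $(z,\theta_0)\in\bbC\times S^1$ such that $k(\theta_0)$ is a point of $\partial D$ nearest to $z$. For such a pair, $|k(\theta)-z|\ge\frac12|k(\theta)-k(\theta_0)|$ for all $\theta$.

Consider an arc $J$ on which $r\le|\theta-\theta_0|\le2r$. By \eqref{eq:holder}, the function $1/(k-z)$ is $O(r^{-1/\beta})$ on $J$, with $C^\beta$ seminorm $O(r^{-2/\beta})$. By \eqref{eq:young}, the primitive $\int dk/(k-z)$ has $C^\beta$ seminorm $O(r^{\beta-2/\beta})$ on $J$. A second application of \eqref{eq:young} gives
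\[
\int_J\frac{u-u(\theta_0)}{k-z}\,dk=O\big(r^{\alpha+2\beta-2/\beta}\big).
\]
The exponent is positive. Summing over dyadic arcs, we see that
\[
\mathcal R(z,\theta_0)=\frac1{2\pi i}\int_{S^1}\frac{u-u(\theta_0)}{k-z}\,dk
\]
is a uniformly convergent series of continuous functions on $\mathcal N$, including the pairs with $z\in\partial D$. Now $\mathcal C(z)$ equals $\mathcal R(z,\theta_0)+u(\theta_0)$ inside $\partial D$, and $\mathcal R(z,\theta_0)$ outside. Since $\theta_0\to\theta$ as $z\to k(\theta)$, the claim follows.

\emph{Conclusion.} Let $g_+$ be the continuous extension of $\mathcal C_{t_1}$ from $\mathring D_{t_1}$ to $D_{t_1}$. Let $g_-$ be the continuous extension of $\mathcal C_{t_0}$ from $\bbC\setminus D_{t_0}$ to $\bbC\setminus\mathring D_{t_0}$. As the discs are nested, conservation gives $\mathcal C_t=g_+$ on $\mathring D_t$ and $\mathcal C_t=g_-$ outside $D_t$. The jump formula then reads $u_t=(g_+-g_-)\circ k_t$, so we may take $g=g_+-g_-$.
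\end{proof}

\end{document}
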